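\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\les}{\lesssim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short construction of wild Navier--Stokes solutions]{A short construction of wild Navier--Stokes solutions which are smooth outside a set of times of dimension less than $1$}
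\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buckmaster, Colombo and Vicol that any two strong solutions of the Navier--Stokes equations can be joined by a weak solution with continuous kinetic energy and integrable vorticity, whose singular times have box-counting dimension less than $1$. The proof includes the hyperdissipative case, and relies only on classical local existence and textbook Fourier analysis.
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes equations
\begin{equation}\label{eq:NS}
\partial_t v+\dv(v\otimes v)+\nabla \pi-\Delta v=0,\qquad \dv v=0,\qquad v|_{t=0}=v_{\rm in},
\end{equation}
for velocities of zero mean on $\T^3=(\R/2\pi\Z)^3$. Solutions are understood in the following sense.

\begin{definition}[\bf Weak solution]\label{def:weak}
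Let $v\in C^0([0,T];L^2(\T^3))$ be divergence free and of zero mean at each time. We call $v$ a \emph{weak solution} of \eqref{eq:NS} if
\[
\int_{\T^3}v_{\rm in}\cdot\varphi(0)\,dx+\int_0^T\!\!\int_{\T^3}v\cdot\bigl(\partial_t\varphi+(v\cdot\nabla)\varphi+\Delta\varphi\bigr)\,dx\,dt=0
\]
for all divergence-free $\varphi\in C_c^\infty([0,T)\times\T^3)$.
\end{definition}

Our purpose is to give a simple proof of the following theorem, which is due to Buckmaster, Colombo and Vicol \cite{BCV}.

\begin{theorem}[\bf Main result]\label{thm:NS}
There is a constant $\beta>0$ with the following property. Given $T>0$ and two strong solutions $u^{(1)},u^{(2)}\in C^0([0,T];H^3(\T^3))$ of the Navier--Stokes equations with zero mean, one can find a weak solution
\[
v\in C^0\bigl([0,T];H^\beta(\T^3)\cap W^{1,1+\beta}(\T^3)\bigr)
\]
with datum $u^{(1)}(0)$, and a closed set $\Sigma_T\subset(0,T]$, such that
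\begin{enumerate}
\item[(i)] $v=u^{(1)}$ on $[0,T/3]$ and $v=u^{(2)}$ on $[2T/3,T]$;
\item[(ii)] $v$ is $C^\infty$ on $((0,T]\setminus\Sigma_T)\times\T^3$;
\item[(iii)] the upper box-counting dimension of $\Sigma_T$ is less than $1-\beta$. In particular, $\Sigma_T$ has Hausdorff dimension less than $1-\beta$ and Lebesgue measure zero.
\end{enumerate}
\end{theorem}

Section~\ref{sec:outline} reduces the theorem to two propositions, which are proved in Sections~\ref{sec:gluing}--\ref{sec:residual}.

\begin{remark}[\bf Non-uniqueness]
As observed in \cite{BCV}, it follows that every datum in $H^3$ has infinitely many weak solutions. One takes for $u^{(1)}$ the local strong solution, and for $u^{(2)}$ the shear flow $(Ae^{-t}\sin x_2,0,0)$ with $A\in\R$ arbitrary.
\end{remark}

\subsection{Background}
The weak solutions of Leray \cite{Leray} obey the energy inequality, and are smooth outside a set of times of dimension at most $1/2$. Without the energy inequality, Buckmaster and Vicol \cite{BV} showed that uniqueness fails in $C^0_tL^2_x$, by bringing intermittency into the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. Theorem~\ref{thm:NS} was obtained in \cite{BCV} by combining a new family of building blocks, the intermittent jets, with the gluing technique of Isett \cite{Isett}.

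Each half of that proof has since been revisited. Streamlined schemes based on jets appear in \cite{BVsurvey,BMS}, and Nguyen and Wang \cite{NW} use moving Hill vortices to obtain better integrability of the gradient. These constructions do not produce intervals of regularity. Cheskidov and Luo \cite{CL} simplified the gluing and obtained singular sets of arbitrarily small dimension, for solutions whose energy is unbounded in time; see also \cite{LQZZ}. Our argument differs from that of \cite{BCV} in three ways.

\smallskip
\emph{The velocity is the only unknown.} We propagate two inequalities, one for a high norm of the velocity and one for a negative norm of its residual. The gluing intervals are so short that the mean value theorem compares the exact and the approximate solution well enough. No stability theory, vector potentials or parabolic smoothing rates are needed, and the singular set is covered by neighborhoods of arithmetic progressions.

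\emph{The stress is removed one direction at a time.} The six perturbations live at widely separated scales, so H\"older's inequality controls their interactions. Their supports may overlap.

\emph{Every perturbation is a trigonometric polynomial in space.} The amplitudes are Fej\'er means of explicit H\"older continuous functions, and involve no cutoffs. The $L^p$ decorrelation lemma then becomes an orthogonality relation, and Bernstein's inequality replaces both the estimate for the inverse divergence of a product and the construction of an incompressibility corrector.
\smallskip

Most of the ingredients, taken one at a time, are borrowed. The alternation of gluing and convex integration is that of \cite{BCV}, and we cut off the local corrections as in \cite{CL}. A rapidly moving Dirichlet kernel with a temporal corrector is the central idea of \cite{BV}. It was placed on a shear wave, in two dimensions, by Luo and Qu \cite{LQ}, and the transport identity that we use is the one obeyed by the jets of \cite{BCV}. Adding rank-one terms successively at increasing frequencies goes back to Nash \cite{Nash}. The Leray projection serves as a corrector in \cite{DS}, amplitudes truncated in frequency appear in \cite{CKL}, and amplitudes without dyadic stress cutoffs appear in \cite{LT,BMS}. Our contribution is to arrange these ideas so that the technical lemmas of the earlier proofs become unnecessary. The price is a much smaller value of $\beta$, which we have not tried to optimize.

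\subsection{The hyperdissipative equations}
Like the original proof, ours applies to
\begin{equation}\label{eq:NSa}
\partial_t v+\dv(v\otimes v)+\nabla \pi+(-\Delta)^\alpha v=0,\qquad \dv v=0,
\end{equation}
for all $\alpha\ge1$ below the exponent $5/4$ of Lions \cite{Lions}. Weak solutions are defined by writing $-(-\Delta)^\alpha\varphi$ for $\Delta\varphi$ in Definition~\ref{def:weak}. Their non-uniqueness in this range is due to Luo and Titi \cite{LT} and to \cite{BCV}, where the next statement is proved.

\begin{theorem}[\bf Hyperdissipative version]\label{thm:main}
For each $\alpha\in[1,5/4)$, Theorem~\ref{thm:NS} holds for \eqref{eq:NSa}, with a constant $\beta>0$ depending only on $\alpha$.
\end{theorem}

We prove Theorem~\ref{thm:main}, whose case $\alpha=1$ is Theorem~\ref{thm:NS}.

\section{Outline of the proof}\label{sec:outline}

Since $2\alpha-1<3/2$, we can fix a positive integer $K$, and then an exponent $p\in(1,2)$, such that
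\begin{equation}\label{eq:Kp}
(2\alpha-1)(K+15)+3\le \frac{3K}{2},\qquad \frac1p=1-\frac1{3K}.
\end{equation}
For $\alpha=1$ one can take $K=36$. Unless otherwise stated, implicit constants and the meaning of ``large'' depend only on $\alpha$.

The construction takes place on $J=[T/3,2T/3]$. A \emph{velocity field} is a smooth vector field on $J\times\T^3$ which is divergence free and has zero mean at each time. The torus has total measure $1$, and all spatial norms include a supremum over time. We write $\PP$ for the Leray projection onto divergence-free fields of zero mean, and $\NN_r(E)$ for the closed $r$-neighborhood of a set $E\subset\R$. The \emph{spectrum} of a function is the support of its spatial Fourier coefficients. We use the following standard facts (see for instance \cite{Grafakos}), valid for $1<r<\infty$, $s>0$ and $\ell\ge1$. The Riesz transforms, and hence $\PP$, are bounded on $L^r$, and
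\begin{equation}\label{eq:Bernstein}
\begin{aligned}
\norm{|\nabla|^sf}_{L^r}&\les_{r,s} \ell^{s}\norm f_{L^r}&&\text{if $f$ has spectrum in }\{|k|\le \ell\},\\
\norm{|\nabla|^{-1}f}_{L^r}&\les_r \ell^{-1}\norm f_{L^r}&&\text{if $f$ has spectrum in }\{|k|\ge \ell\}.
\end{aligned}
\end{equation}
In the first case we also have $\norm{\nabla f}_{L^r}\les\ell\norm f_{L^r}$ for $1\le r\le\infty$.

\subsection{Inductive estimates and main proposition}
The \emph{residual} of a velocity field $v$ is
\[
F[v]=\partial_tv+(-\Delta)^\alpha v+\PP\dv(v\otimes v),
\]
and $S[v]\subset J$ is the closure of the set of times at which $F[v]\not\equiv0$. The residual is local in time. Thus, if $v'=v$ at all times outside $\NN_r(S[v])$, then $S[v']\subset\NN_r(S[v])$. We measure velocities and residuals by
\[
\norm v_X=\norm v_{H^9}+\norm{\partial_tv}_{H^6}+\norm{\partial_t^2v}_{H^3},\qquad
\norm F_*=\norm{|\nabla|^{-1}F}_{L^p}.
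\]
Note that $\norm{\PP\dv E}_*\les\norm E_{L^p}$ for every matrix field $E$.

Let $B=B(\alpha)\ge2$ be the integer given by Proposition~\ref{prop:ci} below. For a large integer $L_0$, set
\[
b=14B,\qquad \gamma=\frac1{2B},\qquad L_{q+1}=L_q^{\,b},\qquad \theta_q=L_q^{-4},\qquad \tau_q=\theta_qL_q^{-\gamma}.
\]
The inductive estimates are
\begin{equation}\label{eq:ind}
\norm{v_q}_X\le L_q,\qquad \norm{F[v_q]}_*\le L_q^{-2\gamma}.
\end{equation}

\begin{proposition}[\bf Main iteration]\label{prop:main}
Let $L_0$ be large, and let $v_q$ be a velocity field satisfying \eqref{eq:ind} and $\dist(S[v_q],\partial J)>2\theta_q$. Then there is a velocity field $v_{q+1}$ which satisfies \eqref{eq:ind} at level $q+1$, and
\begin{gather}
\norm{v_{q+1}-v_q}_{L^2}+\norm{v_{q+1}-v_q}_{W^{1,p}}\les L_q^{-\gamma/2},\label{eq:incr}\\
v_{q+1}=v_q\ \text{ outside }\NN_{2\theta_q}(S[v_q]),\qquad S[v_{q+1}]\subset\NN_{2\tau_q}(\theta_q\Z).\label{eq:supp}
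\end{gather}
\end{proposition}

\subsection{Gluing stage}
The first stage confines the residual to a neighborhood of a grid, and increases its size by a controlled factor.

\begin{proposition}\label{prop:glue}
Let $L$ be large, $\theta=L^{-4}$ and $L^{-5}\le\tau\le\theta/4$. Let $v$ be a velocity field with $\norm v_X\le L$ and $\dist(S[v],\partial J)>\theta$. Then there is a velocity field $\bar v$, equal to $v$ outside $\NN_\theta(S[v])$, such that $S[\bar v]\subset\NN_\tau(\theta\Z)$ and
\[
\norm{\bar v}_X\le L^{14},\qquad \norm{\bar v-v}_{H^6}\les L^{-2},\qquad
\norm{F[\bar v]}_*\les\frac\theta\tau\bigl(\norm{F[v]}_*+L^{-1}\bigr).
\]
\end{proposition}

\subsection{Convex integration stage}
The second stage makes the residual small, at a polynomial cost in the high norm. It does not require the old residual to be small.

\begin{proposition}\label{prop:ci}
There is an integer $B=B(\alpha)\ge2$ with the following property. Let $M$ be a large integer, and let $v$ be a velocity field with $\norm v_X\le M$ and $\dist(S[v],\partial J)>1/M$. Then there is a velocity field $v'$, equal to $v$ outside $\NN_{1/M}(S[v])$, such that
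\begin{gather}
\norm{v'}_X\le M^B,\qquad \norm{v'-v}_{W^{1,p}}\le M^{-1},\qquad \norm{v'-v}_{L^2}\les\norm{F[v]}_*^{1/2}+M^{-1},\label{eq:ci:v}\\
\norm{F[v']}_*\le M^{-1}.\label{eq:ci:F}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Proposition~\ref{prop:glue}, with $L=L_q$ and $\tau=\tau_q$, turns $v_q$ into a field $\bar v_q$ with $\norm{F[\bar v_q]}_*\les L_q^{-\gamma}$ and $\dist(S[\bar v_q],\partial J)>\theta_q$. Apply Proposition~\ref{prop:ci} to $\bar v_q$ with $M=L_q^{14}$, and call the result $v_{q+1}$. Since $M^B=L_{q+1}$ and $M^{-1}=L_{q+1}^{-2\gamma}$, we obtain \eqref{eq:ind} at level $q+1$. Adding the bounds for the two increments gives \eqref{eq:incr}, and \eqref{eq:supp} holds because $M^{-1}\le\tau_q\le\theta_q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Set $\beta=\min\{\gamma/(6b),\,p-1\}$.

\emph{The sequence.} The solutions $u^{(i)}$ are smooth for $t>0$, by Lemma~\ref{lem:local} below. Choose a smooth function $\zeta(t)$ equal to $1$ for $t\le 2T/5$ and to $0$ for $t\ge3T/5$. Then $u=\zeta u^{(1)}+(1-\zeta)u^{(2)}$ is a velocity field on $J$, with $S[u]\subset J_0:=[2T/5,3T/5]$. Take an integer $M\ge\norm u_X$, put $L_0=M^B$, and increase $M$ until the propositions above apply and
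\[
M^{-1}+\sum_{q\ge0}2\theta_q\le T/30 .
\]
Proposition~\ref{prop:ci}, applied to $u$, gives a field $v_0$ which satisfies \eqref{eq:ind} with $q=0$. We now iterate Proposition~\ref{prop:main}. By induction, both $S[v_q]$ and the time support of $v_q-u$ lie within distance $M^{-1}+\sum_{j<q}2\theta_j$ of $J_0$. As $\dist(J_0,\partial J)=T/15$, the hypothesis on $S[v_q]$ holds at every step, and $v_q=u$ near $\partial J$. We extend $v_q$ by $u^{(1)}$ on $[0,T/3]$ and by $u^{(2)}$ on $[2T/3,T]$. The extension lies in $C^0([0,T];H^3)$ and is smooth for $t>0$.

\emph{Convergence.} Interpolating between \eqref{eq:incr} and the $H^9$ bound in \eqref{eq:ind} gives
\[
\norm{v_{q+1}-v_q}_{H^\beta}\les L_q^{-\frac\gamma2(1-\frac\beta9)+\frac{b\beta}9}\le L_q^{-\gamma/3}.
\]
Together with \eqref{eq:incr}, this shows that $v_q$ converges in $C^0([0,T];H^\beta\cap W^{1,1+\beta})$ to a field $v$, which satisfies (i). Since $v_q\to v$ in $C^0_tL^2_x$ and $\norm{F[v_q]}_*\to0$, the limit is a weak solution.

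\emph{The singular set.} By \eqref{eq:supp}, all modifications made to $v_{q+1}$ at later steps take place within distance $\sum_{j>q}2\theta_j\le\tau_q$ of $S[v_{q+1}]$. Hence $v$ coincides with the smooth field $v_{q+1}$ outside $\NN_{3\tau_q}(\theta_q\Z)$, and (ii) holds with
\[
\Sigma_T=J\cap\bigcap_{q\ge0}\NN_{3\tau_q}(\theta_q\Z).
\]
Given $0<r\le\tau_0$, choose $q$ with $\tau_{q+1}<r\le\tau_q$, so that $r\ge L_q^{-5b}$. The set $\NN_r(\Sigma_T)$ is covered by $O_T(1/\theta_q)$ intervals of length $8\tau_q$. Therefore
\[
|\NN_r(\Sigma_T)|\les_T\tau_q/\theta_q=L_q^{-\gamma}\le r^{\gamma/(5b)}.
\]
The upper box-counting dimension of $\Sigma_T$ is thus at most $1-\gamma/(5b)<1-\beta$, which is (iii). \qed

\section{Gluing step}\label{sec:gluing}

\subsection{Local existence}
We need only the following classical facts about exact solutions.

\begin{lemma}\label{lem:local}
There is $c>0$ such that every smooth, divergence-free $u_0$ with zero mean and $\norm{u_0}_{H^9}\le L$ is the datum of a smooth solution of \eqref{eq:NSa} on $[0,c/L]$, with $\norm u_{H^9}\le2L$. Moreover, every solution in $C^0([0,T];H^3)$ is smooth on $(0,T]\times\T^3$.
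\end{lemma}

This is the usual energy method \cite[Chapter 3]{MB}, on which the value of $\alpha\ge1$ has no effect. For each integer $m\ge3$, the Galerkin approximations obey, at each time,
\[
\frac12\frac d{dt}\norm u_{H^m}^2+\norm{(-\Delta)^{\alpha/2}u}_{H^m}^2\le C_m\norm{\nabla u}_{L^\infty}\norm u_{H^m}^2 .
\]
The case $m=9$ gives the stated time of existence and bound, and Gr\"onwall's inequality propagates every other $H^m$ norm while $\nabla u$ stays bounded. A solution in $C^0_tH^3_x$ is unique in that class and has bounded gradient. So if it lies in $H^m$ at some time, it remains there, and the dissipative term places it in $H^{m+1}$ at almost every later time. Regularity in time then follows from the equation.

\subsection{Proof of Proposition~\ref{prop:glue}}
Let $I=[i\theta,(i+1)\theta]$, $i\in\Z$, be an interval which meets $S[v]$. Then $I\subset\NN_\theta(S[v])\subset J$. All norms below are taken over $I$. Since $\theta\le c/L$, there is a smooth exact solution $u$ on $I$ with $u(i\theta)=v(i\theta)$ and $\norm u_{H^9}\le2L$. As $2\alpha\le3$, the equation and its time derivative give
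\[
\norm{\partial_tu}_{H^6}\les L^2,\qquad \norm{\partial_t^2u}_{H^3}\les L^3.
\]
The difference $z=u-v$ vanishes at time $i\theta$, so
\begin{equation}\label{eq:z1}
\norm z_X\les L^3,\qquad \norm z_{H^6}\le\theta\norm{\partial_tz}_{H^6}\les L^{-2}.
\end{equation}
It solves
\[
\partial_tz=-F[v]-(-\Delta)^\alpha z-\PP\dv(u\otimes z+z\otimes v).
\]
The last two terms have $\norm\cdot_*$ norm $\les L\norm z_{H^2}\les L^{-1}$. Integrating in time, we find
\begin{equation}\label{eq:z2}
\norm z_*\les\theta\bigl(\norm{F[v]}_*+L^{-1}\bigr).
\end{equation}

Choose a smooth $\chi\colon I\to[0,1]$ which vanishes near $\partial I$, equals $1$ on $[i\theta+\tau,(i+1)\theta-\tau]$, and obeys $|\chi^{(j)}|\les\tau^{-j}$ for $j=1,2$. Set $\bar v=v+\chi z$ on each interval $I$ as above, and $\bar v=v$ elsewhere. This is a velocity field. By \eqref{eq:z1} we have $\norm{\bar v-v}_{H^6}\les L^{-2}$ and $\norm{\bar v}_X\les\tau^{-2}L^3\le L^{13}$, so that $\norm{\bar v}_X\le L^{14}$ for large $L$. Finally, since $F[v+z]=0$, on $I$ we have
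\[
F[\bar v]=(1-\chi)F[v]+\chi'z-\chi(1-\chi)\,\PP\dv(z\otimes z).
\]
This vanishes on $[i\theta+\tau,(i+1)\theta-\tau]$, and \eqref{eq:z1}--\eqref{eq:z2} give the required bound for its norm. Outside the intervals $I$ we have $F[\bar v]=F[v]=0$. \qed

\section{Convex integration step: the perturbation}\label{sec:pert}

We use the six directions $e_i\pm e_j$, $1\le i<j\le3$, which we list as $\xi_1,\dots,\xi_6$. The matrices $\xi_j\otimes\xi_j$ form a basis of the symmetric $3\times3$ matrices, and their sum is $4\,\Id$.

\subsection{Traveling wave packets}
Fix one of these directions $\xi$, let $\eta$ be the coordinate vector orthogonal to it, and write $\partial_\xi=\xi\cdot\nabla$. Given an integer $n\ge2$, set
\[
\sigma=n^5,\qquad N=n^K,\qquad \mu=\sigma N^{3/2},\qquad \lambda=\sigma^3N,\qquad G_r=N^{\frac32-\frac3r}.
\]
The choices in \eqref{eq:Kp} were made so that
\begin{equation}\label{eq:G}
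G_p=nN^{-3/2},\qquad G_{2p}^2=n,\qquad \lambda^{2\alpha-1}G_p\le n^{-2}.
\end{equation}
The normalized Dirichlet kernel $D(x)=(2N+1)^{-3/2}\sum_{|k|_\infty\le N}e^{ik\cdot x}$ is real, and obeys $\norm D_{L^2}=1$ and $\norm D_{L^r}\les_rG_r$ for $1<r\le\infty$. Our building block is the scalar function
\[
g(t,x)=\sqrt2\,\cos(\lambda\eta\cdot x)\,D\bigl(\sigma(x-\mu t\xi)\bigr).
\]
Since $\eta\cdot\xi=0$, the derivatives $\partial_\xi$ and $\partial_t$ fall only on $D$. Hence
\begin{equation}\label{eq:transport}
(\partial_t+\mu\partial_\xi)g=0,
\end{equation}
and, for $r\in\{p,2,2p,\infty\}$,
\begin{equation}\label{eq:g}
\norm g_{L^r}\les G_r,\qquad \norm{\partial_\xi g}_{L^r}\les\sigma NG_r,\qquad \norm{g^2-1}_{L^r}\les N^{3/2}G_r.
\end{equation}
The spectrum of $g$ lies in $\sigma\Z^3$, within distance $\sqrt3\sigma N$ of $\pm\lambda\eta$. Also, $g^2$ is the product of $1+\cos(2\lambda\eta\cdot x)$ with a function of mean $1$ whose frequencies are smaller than $2\lambda$. Thus $g^2$ has mean $1$, and
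\begin{equation}\label{eq:gap}
g^2-1\ \text{ has spectrum in }\ \sigma\Z^3\setminus\{0\}.
\end{equation}

\subsection{The perturbation in one direction}\label{ss:one}
We call a smooth function $a\colon J\times\T^3\to\R$ an \emph{$n$-amplitude} if its spectrum lies in $\{|k|_\infty\le n\}$ and $\norm{\partial_t^ja}_{L^\infty}\le n$ for $j=0,1,2$. In this case $\norm{\nabla a}_{L^\infty}\les n^2$. Given such a function, define
\begin{equation}\label{eq:w}
f=ag,\qquad y=\mu^{-1}a^2(g^2-1),\qquad w=w(a,\xi,n)=\PP\bigl((f+y)\xi\bigr).
\end{equation}
Here $f\xi$ is the principal part and $y\xi$ is the temporal corrector. Clearly $w$ is a velocity field, and it vanishes whenever $a(t,\cdot)\equiv0$. The spectrum of $f$ lies in $\{\lambda/2\le|k|\le2\lambda\}$, and that of $w$ lies in $\{|k|\le4\lambda\}$.

\begin{lemma}\label{lem:w}
Let $\kappa=12(K+15)$. For $r\in\{p,2,2p\}$ we have
\begin{equation}\label{eq:wr}
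\norm f_{L^r}+\norm w_{L^r}\les nG_r,\qquad \norm{w-f\xi}_{L^r}\les n^{-3}G_r,\qquad \norm{\partial_tf}_{L^r}\les n\mu\sigma NG_r .
\end{equation}
Moreover,
\begin{equation}\label{eq:wmain}
\norm w_{L^2}\les\norm a_{L^2}+n^{-1},\qquad \norm w_{W^{1,p}}\les n^{-1},\qquad \norm w_X\les n^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:transport}, \eqref{eq:g} and the bounds on $a$ we get
\[
\norm f_{L^r}\les nG_r,\qquad \norm{\partial_\xi f}_{L^r}+\mu^{-1}\norm{\partial_tf}_{L^r}\les n\sigma NG_r,\qquad \norm y_{L^r}\les n^2\sigma^{-1}G_r=n^{-3}G_r.
\]
Since $w-f\xi=-\nabla\Delta^{-1}\partial_\xi f+\PP(y\xi)$, and $\partial_\xi f$ has spectrum in $\{|k|\ge\lambda/2\}$, it follows from \eqref{eq:Bernstein} that
\[
\norm{w-f\xi}_{L^r}\les\lambda^{-1}n\sigma NG_r+n^{-3}G_r\les n^{-3}G_r .
\]
This proves \eqref{eq:wr}.

The spectrum of $a^2$ lies in $\{|k|_\infty\le2n\}$ and $2n<\sigma$. By \eqref{eq:gap}, $a^2$ is orthogonal to $g^2-1$, which means that $\norm f_{L^2}=\norm a_{L^2}$. As $G_2=1$, the first bound in \eqref{eq:wmain} follows. For the second, \eqref{eq:G} and $\alpha\ge1$ give
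\[
\norm w_{W^{1,p}}\les\lambda\norm w_{L^p}\les n\lambda^{2\alpha-1}G_p\le n^{-1}.
\]
For the third, a time derivative of $g$ costs a factor $\mu\sigma N\le\lambda^3$. Hence, for $j=0,1,2$, we have $\norm{\partial_t^j(f+y)}_{L^\infty}\les n^2N^3\lambda^{3j}\le\lambda^{3+3j}$, and so $\norm{\partial_t^jw}_{H^{9-3j}}\les\lambda^{12}=n^\kappa$.
\end{proof}

\subsection{The amplitudes}
From now on $v$ and $M$ are as in Proposition~\ref{prop:ci}, and $F=F[v]$. Since $F$ is divergence free and has zero mean, the symmetric matrix field
\[
R=\nabla\Delta^{-1}F+(\nabla\Delta^{-1}F)^T
\]
satisfies $\dv R=F$ and $\norm R_{L^1}\les\norm F_*$. It vanishes at times outside $S[v]$, and we extend it by zero to $t\in\R$. The bound $\norm v_X\le M$ gives $\norm F_{H^3}+\norm{\partial_tF}_{H^3}\les M^2$, and therefore $\norm R_{C^1_{t,x}}\les M^2$.

Expand $R=\sum_jc_j\,\xi_j\otimes\xi_j$, where the $c_j$ are fixed linear functions of $R$, and put
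\[
\rho=\max_jc_j,\qquad h_j=(\rho-c_j)^{1/2}.
\]
Then $R+\sum_jh_j^2\,\xi_j\otimes\xi_j=4\rho\,\Id$. Since $\PP$ annihilates gradients,
\begin{equation}\label{eq:decomp}
F[v]=-\sum_{j=1}^6\PP\dv(h_j^2\,\xi_j\otimes\xi_j).
\end{equation}
The function $h_j^2$ is bounded by $C|R|$ and is Lipschitz in $(t,x)$ with constant $CM^2$. Hence $h_j$ vanishes at times outside $S[v]$, and
\[
\norm{h_j}_{L^2}\les\norm F_*^{1/2},\qquad \norm{h_j}_{C^{1/2}_{t,x}}\les M.
\]

Let $m=M^8$. Let $\Phi_m(x)$ be the product of three one-dimensional Fej\'er kernels of degree $m$. It is nonnegative, has mean $1$ and spectrum in $\{|k|_\infty\le m\}$, and obeys $\int\Phi_m(x)|x|^{1/2}dx\les m^{-1/2}$. The last bound holds because each factor is $\les\min\{m,m^{-1}x_i^{-2}\}$ on $[-\pi,\pi]$. Fix also $0\le\phi\in C_c^\infty(-1,1)$ with integral $1$, and let $a_j$ be the space-time convolution of $h_j$ with $m\phi(mt)\Phi_m(x)$. Then $a_j$ is smooth, vanishes at times outside $\NN_{1/M}(S[v])$, and satisfies
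\begin{equation}\label{eq:a}
\norm{a_j}_{L^2}\les\norm F_*^{1/2},\qquad \norm{a_j^2-h_j^2}_{L^\infty}\les M^2m^{-1/2}=M^{-2}.
\end{equation}
Moreover $\norm{\partial_t^ia_j}_{L^\infty}\les Mm^2=M^{17}$ for $i\le2$. For large $M$, it follows that $a_j$ is an $n$-amplitude for every integer $n\ge M^{18}$.

\subsection{The new velocity field}
Set $n_0=M^{18}$ and $V_0=v$. For $j=1,\dots,6$ define
\[
n_j=n_{j-1}^{\kappa+1},\qquad w_j=w(a_j,\xi_j,n_j),\qquad V_j=V_{j-1}+w_j,
\]
and let $v'=V_6$. Then $v'=v$ outside $\NN_{1/M}(S[v])$. By \eqref{eq:wmain},
\begin{equation}\label{eq:V}
\norm{V_j}_X\les n_j^\kappa\qquad(0\le j\le6).
\end{equation}
For large $M$, the three estimates in \eqref{eq:ci:v} now follow from \eqref{eq:wmain}, \eqref{eq:a} and \eqref{eq:V}, with $B=18(\kappa+1)^7$.

\section{Convex integration step: the new residual}\label{sec:residual}

It remains to prove \eqref{eq:ci:F}. We first show that a single perturbation produces a prescribed rank-one stress.

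\begin{lemma}\label{lem:F}
If $a$ is an $n$-amplitude and $w=w(a,\xi,n)$, then
\[
\norm{F[w]-\PP\dv(a^2\xi\otimes\xi)}_*\les n^{-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:w} we have $f^2-a^2=\mu y$, so that $\dv((f^2-a^2)\xi\otimes\xi)=\mu(\partial_\xi y)\xi$. By \eqref{eq:transport},
\[
\partial_ty+\mu\partial_\xi y=(g^2-1)(\partial_\xi+\mu^{-1}\partial_t)a^2=:e .
\]
Consequently
\[
F[w]-\PP\dv(a^2\xi\otimes\xi)=(-\Delta)^\alpha w+\PP(\xi\,\partial_tf)+\PP\dv(w\otimes w-f^2\xi\otimes\xi)+\PP(e\,\xi).
\]
We estimate the four terms using \eqref{eq:Bernstein}, \eqref{eq:G} and \eqref{eq:wr}.

\emph{The linear errors.} Since $w$ has spectrum in $\{|k|\le4\lambda\}$ and $\partial_tf$ has spectrum in $\{|k|\ge\lambda/2\}$,
\[
\norm{(-\Delta)^\alpha w}_*\les\lambda^{2\alpha-1}nG_p\le n^{-1},\qquad
\norm{\PP(\xi\,\partial_tf)}_*\les\lambda^{-1}n\mu\sigma NG_p=n^2\sigma^{-1}=n^{-3}.
\]

\emph{The corrector error.} By H\"older's inequality,
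\[
\norm{w\otimes w-f^2\xi\otimes\xi}_{L^p}\les\norm{w-f\xi}_{L^{2p}}\bigl(\norm w_{L^{2p}}+\norm f_{L^{2p}}\bigr)\les n^{-2}G_{2p}^2=n^{-1}.
\]

\emph{The oscillation error.} The function $(\partial_\xi+\mu^{-1}\partial_t)a^2$ is bounded by $Cn^3$, and its spectrum lies in $\{|k|_\infty\le2n\}$. By \eqref{eq:gap}, the spectrum of $e$ lies in $\{|k|\ge\sigma/2\}$. Using also \eqref{eq:g}, we get
\[
\norm{\PP(e\,\xi)}_*\les\sigma^{-1}n^3\norm{g^2-1}_{L^p}\les\sigma^{-1}n^3N^{3/2}G_p=n^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ci}}
For each $j$ we have
\[
F[V_j]=F[V_{j-1}]+F[w_j]+\PP\dv(V_{j-1}\otimes w_j+w_j\otimes V_{j-1}).
\]
Summing over $j$ and inserting \eqref{eq:decomp} gives
\begin{align*}
F[v']={}&\sum_{j=1}^6\PP\dv\bigl((a_j^2-h_j^2)\,\xi_j\otimes\xi_j\bigr)+\sum_{j=1}^6\Bigl(F[w_j]-\PP\dv(a_j^2\,\xi_j\otimes\xi_j)\Bigr)\\
&+\sum_{j=1}^6\PP\dv(V_{j-1}\otimes w_j+w_j\otimes V_{j-1}).
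\end{align*}
In the norm $\norm\cdot_*$, the first sum is $\les M^{-2}$ by \eqref{eq:a}, and the second is $\les n_1^{-1}$ by Lemma~\ref{lem:F}. The third contains all interactions between different directions, as well as those with $v$. By \eqref{eq:wmain} and \eqref{eq:V}, its $j$th term is at most a constant times
\[
\norm{V_{j-1}}_{L^\infty}\norm{w_j}_{L^p}\les n_{j-1}^\kappa n_j^{-1}=n_{j-1}^{-1}\le M^{-18}.
\]
Thus $\norm{F[v']}_*\les M^{-2}$, which implies \eqref{eq:ci:F} for large $M$. This proves Proposition~\ref{prop:ci}, and with it Theorems~\ref{thm:NS} and~\ref{thm:main}. \qed

\end{document}
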